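\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\T{\mathbb{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand\eps{\varepsilon}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[Growth of Sobolev norms for splitting schemes]{Growth of Sobolev norms for splitting schemes and for the hyperbolic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the splitting scheme for nonlinear Schr\"odinger equations on the torus without frequency cut-off, known in physics as the Gross--Pitaevskii map. For every time step that is not a rational multiple of $\pi$, we prove that the Sobolev norm tends to infinity for a dense set of initial data, and is unbounded for generic data. The growth is exponential for the logarithmic nonlinearity. For the cubic nonlinearity on the circle, the energy grows faster than ballistically along a sequence of times. By the same mechanism, generic solutions of the cubic hyperbolic Schr\"odinger equation on almost every rectangular two-torus either blow up or exceed a power of time.
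\end{abstract}

\maketitle

\section{Introduction}

On the torus $\T^d=(\R/2\pi\Z)^d$, $d\geq1$, we consider the nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
i\partial_t u+\Delta u=\big(V(x)+f(|u|^2)\big)u,
\end{equation}
where $V$ is a smooth real potential and $f$ is a power or a logarithm. Its Lie--Trotter splitting with time step $\tau>0$ is the iteration of the map
\begin{equation}\label{Phi}
\Phi(u)=e^{i\tau\Delta}\Nc(u),\qquad \Nc(u)=e^{-i\tau(V+f(|u|^2))}u .
\end{equation}
This is a standard integrator for \eqref{NLS}; see \cite{Faou}, and \cite{BCST,CF} for the logarithmic case. It is also the exact evolution over one period of a condensate whose interaction is switched on in short pulses. In that context it is called the Gross--Pitaevskii map \cite{MG,Zhao,Guarneri}, and for $f=0$ it reduces to the quantum kicked rotor.

The map $\Phi$ is symplectic and preserves the mass, and one would like to know whether it also keeps the energy, or a higher Sobolev norm, under control. Long-time bounds were obtained in \cite{FGP,GL,FG,FGL2}. They all rely on a condition that ties $\tau$ to the number of retained Fourier modes, typically a CFL condition, or on a modification of the high frequencies. In the linear case with a small potential, a non-resonance condition on $\tau$ can replace this restriction \cite{DF}. In the nonlinear case, particular solutions are known to be linearly unstable on fine grids: plane waves \cite{WH} and solitons \cite{Lakoba}. In the physics literature, an exponential growth of the energy has been observed numerically and supported by heuristic arguments \cite{MG,Zhao,Guarneri}.

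To our knowledge, however, no orbit of \eqref{Phi} has been proved to be unbounded when $\tau/\pi$ is irrational, and it was not known whether some arithmetic condition on $\tau$ could prevent such growth. Theorems \ref{thm_power} and \ref{thm_log} answer both questions. Unbounded orbits are generic for \emph{every} such $\tau$, however weak the nonlinearity.

The same argument applies to an autonomous equation, the hyperbolic Schr\"odinger equation
\begin{equation}\label{HNLS}
i\partial_t u+\partial_1^2u-\nu^2\partial_2^2u=\lambda|u|^2u,\qquad x\in\T^2,
\end{equation}
where $\nu>0$ encodes the ratio of the periods. It governs the envelope of wave trains on deep water \cite{Zakharov}; see \cite{SW} for a survey. Martin and Yuen \cite{MY} observed numerically that its solutions leak to higher and higher modes. When $\nu$ is rational, there are explicit growing solutions that depend on a single null direction. When $\nu$ is irrational these disappear, and we know of no unbounded solution in the literature. Theorem \ref{thm_hyp} shows that growth is generic for almost every $\nu$. For the elliptic equation, the existence of unbounded orbits was asked by Bourgain \cite{Bourgain}; see \cite{CKSTT,Hani} and the recent preprint \cite{Chen}. The mechanism used here is not available in that case.

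Our starting point is the work of Chauleur and Faou \cite{CF} on the Schr\"odinger--Langevin and logarithmic equations, which builds on \cite{FGL1}. Around a plane wave, they reduce the linearized equation to two by two blocks that couple the mode $k$ with the conjugate of the mode $-k$. For the logarithm these blocks do not depend on the amplitude, and resonances are avoided by varying a parameter. We show that for $k$ large the same block is present around an \emph{arbitrary} orbit, and that its rotation angle $\theta$ becomes a free parameter, selected by $k$. We use this parameter to produce a resonance. A formula in $\theta$ gives a lower bound on the amplification without any knowledge of the orbit, and the independence of the amplitude makes this bound exponential for the logarithm.

Three further ingredients come from elsewhere. Averaging over an angle is Herman's method for Lyapunov exponents \cite{Herman,AB}. Testing stability with short waves is classical in fluid mechanics \cite{FV,LH}. The passage from instability to unbounded orbits is in the spirit of \cite{Koch,Hani}.

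Section 2 fixes the notation and states the three theorems. Theorems \ref{thm_power} and \ref{thm_log} are proved in Section 3, and Theorem \ref{thm_hyp} in Section 4. Section 5 draws two consequences for computations.

\section{Functional context and main results}

Integrals over $\T^d$ are taken with respect to the normalized measure. We write $\hat u_k=\int ue^{-ik\cdot x}$, $\langle k\rangle=(1+|k|^2)^{1/2}$, and
\[
\Norm{u}{H^s}^2=\sum_{k\in\Z^d}\langle k\rangle^{2s}|\hat u_k|^2 .
\]
This norm, with values in $[0,\infty]$, is lower semicontinuous on $L^2$. For $s>d/2$ the space $H^s$ is an algebra, and
\begin{equation}\label{agmon}
\Norm{u}{L^\infty}\leq C\Norm{u}{L^2}^{1-\frac d{2s}}\Norm{u}{H^s}^{\frac d{2s}} .
\end{equation}
A property is \emph{generic} if it holds on a dense $G_\delta$ set. We fix $\lambda\in\R\setminus\{0\}$ and $V\in C^\infty(\T^d,\R)$, and we treat two cases together:
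\begin{itemize}
\item[(P)] $f(y)=\lambda y^\sigma$ with $\sigma\geq1$ an integer, and $s>d/2$;
\item[(L)] $f(y)=\lambda\log y$ and $s=1$, with $\Nc(u)=0$ at the points where $u=0$.
\end{itemize}
We set $u_n=\Phi^n(u)$. In case (P), every $u\in H^s$ is called \emph{admissible}. In case (L), $u\in H^1$ is admissible if $u_n\neq0$ almost everywhere for all $n\geq0$.

\begin{lemma}\label{lem_basic}
The map $\Phi$ is continuous on $L^2$ and preserves the $L^2$ norm. It is a homeomorphism of $H^s$, bounded on bounded sets. Admissible data are dense in $H^s$.
\end{lemma}

\begin{proof}
The first assertion follows from $|\Nc(u)|=|u|$ and dominated convergence. The inverse of $\Nc$ is obtained by changing $\tau$ into $-\tau$. In case (P), the second assertion is the usual composition estimate in $H^s$.

In case (L), the function $z\mapsto z|z|^{-2i\tau\lambda}$ is smooth with bounded differential on $\C\setminus\{0\}$, so it is globally Lipschitz. Since $\nabla u=0$ almost everywhere on $\{u=0\}$, the chain rule and dominated convergence show that $\Nc$ is continuous on $H^1$ and bounded on bounded sets. The measure of $\{u=0\}$ is upper semicontinuous in $u$, so $Z=\{u\in H^1: u\neq0\text{ a.e.}\}$ is a $G_\delta$ set. It contains the nonzero trigonometric polynomials, hence it is dense. By Baire's theorem, $\bigcap_n\Phi^{-n}(Z)$ is dense.
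\end{proof}

Our first result concerns power nonlinearities.

\begin{theorem}\label{thm_power}
In case {\rm(P)}, assume that $\tau/\pi\notin\Q$. There is a dense set of $v\in H^s$ with the following three properties.
\begin{itemize}
\item[(i)] $\Norm{v_n}{H^s}\to\infty$ as $n\to\infty$.
\item[(ii)] $\limsup_{n\to\infty}n^{-s/d}\Norm{v_n}{H^s}=\infty$.
\item[(iii)] Either $\Norm{v_n}{H^s}\geq ce^{cn}$ for some $c>0$ and all $n$, or $\sup_n\Norm{v_n}{L^q}=\infty$ for every $q>2$.
\end{itemize}
Moreover, property {\rm(ii)} is generic in $H^s$.
\end{theorem}

For the logarithm, the growth is exponential with an explicit rate.

\begin{theorem}\label{thm_log}
In case {\rm(L)}, assume that $\tau/\pi\notin\Q$. There is a dense set of $v\in H^1$ such that, for some $c>0$ depending on $v$,
\[
\Norm{v_n}{H^1}\geq \frac{c}{(1+n)^{2}}\,(1+\tau^2\lambda^2)^{n/2}\qquad\text{for all }n\geq0 .
\]
Moreover, $\limsup_n\Norm{v_n}{H^1}^{1/n}\geq(1+\tau^2\lambda^2)^{1/2}$ for generic $v\in H^1$.
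\end{theorem}

Some comments are in order.
\begin{itemize}
\item No Diophantine condition and no condition on the size of the data is needed. In particular, every rational time step is covered. The Strang scheme $e^{i\tau\Delta/2}\Nc e^{i\tau\Delta/2}$ is conjugate to $\Phi$ by an isometry of $H^s$, so the lower bounds in $H^s$ hold for it as well.
\item For the cubic equation on the circle and $s=1$, all solutions of \eqref{NLS} are bounded in $H^1$. By contrast, the energy $E_n$ of a generic orbit of $\Phi$ satisfies $\limsup E_n/n^2=\infty$. The linear kicked rotor cannot exceed $O(n^2)$, even at a resonance.
\item In case (L), the chain rule gives $\Norm{v_n}{H^1}\leq C\big(\sqrt{1+\tau^2\lambda^2}+\tau|\lambda|\big)^n$ for all $v\in H^1$. Hence the exponential scale in Theorem \ref{thm_log} is the right one.
\item Two questions are left open. In case (P) we obtain exponential growth only through the alternative (iii), because we cannot exclude that the mass concentrates. Also, the norm that grows is the one that measures the regularity of the data: we do not prove that the energy is unbounded for some $C^\infty$ datum.
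\end{itemize}

We turn to \eqref{HNLS}. For $s>1$ it is locally well posed in $H^s(\T^2)$ by the algebra property, it conserves the mass, and a solution continues as long as its $H^s$ norm stays bounded.

\begin{theorem}\label{thm_hyp}
There is a set $\mathcal A\subset(0,\infty)$ of full measure such that the following holds for all $\nu\in\mathcal A$, $\lambda\neq0$ and $s>1$. For generic $u(0)\in H^s(\T^2)$, the solution of \eqref{HNLS} either blows up at a finite positive time, or satisfies
\[
\limsup_{t\to+\infty}\;t^{-s/20}\Norm{u(t)}{H^s}=\infty .
\]
\end{theorem}

We have not tried to optimize the exponent $s/20$.

\section{Growth of Sobolev norms for the splitting map}

Throughout this section, $\tau/\pi\notin\Q$.

\subsection{Reduction to a two by two block}
Let $u$ be admissible. For almost every $x$, the nonlinearity is differentiable at $u_j(x)$, with differential $w\mapsto\alpha_jw+\beta_j\bar w$, where
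\[
\alpha_j=e^{-i\tau(V+f(|u_j|^2))}\big(1-i\tau|u_j|^2f'(|u_j|^2)\big),\qquad
\beta_j=-i\tau e^{-i\tau(V+f(|u_j|^2))}u_j^2f'(|u_j|^2).
\]
These functions are bounded, and $|\alpha_j|\geq1$. For $w\in L^2$ we define
\begin{equation}\label{Lambda}
\Lambda(w)=\begin{cases}\frac12\int\log\big(1+(\sigma\tau\lambda)^2|w|^{4\sigma}\big)&\text{in case (P)},\\[1ex]
\frac12\log(1+\tau^2\lambda^2)&\text{in case (L)},\end{cases}
\qquad S_n(w)=\sum_{j=0}^{n-1}\Lambda(w_j).
\end{equation}
Then $\int\log|\alpha_j|=\Lambda(u_j)$. The integrand in \eqref{Lambda} is a Lipschitz function of $w$, so $\Lambda$ and $S_n$ are continuous on $L^2$. Moreover $\Lambda(w)>0$ for $w\neq0$.

Given $\theta\in\R$ and $a\in L^2$, we define $(a_j,b_j)$ by $(a_0,b_0)=(a,0)$ and
\begin{equation}\label{block}
\begin{pmatrix}a_{j+1}\\ b_{j+1}\end{pmatrix}
=\begin{pmatrix}e^{-i\theta}e^{i\tau\Delta}&0\\0&e^{i\theta}e^{-i\tau\Delta}\end{pmatrix}
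\begin{pmatrix}\alpha_j&\beta_j\\ \bar\beta_j&\bar\alpha_j\end{pmatrix}
\begin{pmatrix}a_j\\ b_j\end{pmatrix}.
\end{equation}
When $V=0$ and $u$, $a$ are constant, this is the discrete analogue of the blocks of \cite{CF}, with $\theta$ in the role of $\tau|k|^2$.

\begin{lemma}\label{lem_block}
Let $u$ be admissible, $\theta\in\R$, $\delta>0$, and let $a$ be a trigonometric polynomial with $\Norm{a}{L^2}=1$. There is a sequence $v^m\in H^s$ such that $v^m\to u$ in $L^2$, $\Norm{v^m-u}{H^s}\to\delta$, and
\[
\liminf_{m\to\infty}\Norm{\Phi^n(v^m)}{H^s}\geq\delta\Norm{a_n}{L^2}\qquad\text{for every }n\geq0 .
\]
\end{lemma}

\begin{proof}
Every nontrivial integer combination of $\tau\ell/\pi$ and $\tau\ell^2/(2\pi)$ is a polynomial in $\ell$ with an irrational leading coefficient. By Weyl's theorem \cite{Weyl}, the sequence $(2\tau\ell,\tau\ell^2)$ is therefore equidistributed in $\T^2$. We can thus choose $k=k_m=(\ell_m,0,\dots,0)$, with $\ell_m\to\infty$, such that
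\begin{equation}\label{weyl}
2\tau k_m\to0\ \text{ in }\T^d,\qquad\tau|k_m|^2\to\theta\ \text{ in }\T .
\end{equation}
We set $\eps_m=\delta\langle k_m\rangle^{-s}$ and $v^m=u+\eps_mae^{ik_m\cdot x}$. The first two assertions are clear. We claim that for every $j$,
\begin{equation}\label{twoscale}
z_j^m:=\frac{\Phi^j(v^m)-u_j}{\eps_m}=a_je^{ik_m\cdot x}+\bar b_je^{-ik_m\cdot x}+o(1)\quad\text{in }L^2 .
\end{equation}
This is true for $j=0$. Assume it for some $j$, so that the family $(|z_j^m|^2)_m$ is uniformly integrable, and let
\[
R_m=\eps_m^{-1}\big(\Nc(u_j+\eps_mz_j^m)-\Nc(u_j)\big)-\alpha_jz_j^m-\beta_j\overline{z_j^m}.
\]
We have $|R_m|\leq C|z_j^m|$. In case (L) this is the global Lipschitz bound. In case (P) it holds because $\Phi^j(v^m)$ is bounded in $H^s$, hence in $L^\infty$. For each $A>0$, differentiability shows that $R_m\mathbf 1_{\{|z_j^m|\leq A\}}\to0$ almost everywhere, while the set $\{|z_j^m|>A\}$ has measure $O(A^{-2})$. Thus $R_m\to0$ in measure, and in $L^2$ by Vitali's theorem.

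The differential maps $a_je^{ik\cdot x}+\bar b_je^{-ik\cdot x}$ to $a'e^{ik\cdot x}+\overline{b'}e^{-ik\cdot x}$, where $a'=\alpha_ja_j+\beta_jb_j$ and $b'=\bar\beta_ja_j+\bar\alpha_jb_j$. Next, for $g\in L^2$,
\[
e^{i\tau\Delta}\big(ge^{\pm ik\cdot x}\big)=e^{-i\tau|k|^2}e^{\pm ik\cdot x}\,(e^{i\tau\Delta}g)(x\mp2\tau k).
\]
By \eqref{weyl} and the continuity of translations in $L^2$, we obtain \eqref{twoscale} at rank $j+1$.

Finally, let $\varphi$ be a trigonometric polynomial with $\Norm{\varphi}{L^2}=1$, and put $\varphi_m=\langle k_m\rangle^s\varphi e^{ik_m\cdot x}$. Then $\Norm{\varphi_m}{H^{-s}}\to1$, and $\int u_n\bar\varphi_m\to0$ since $u_n\in H^s$. By \eqref{twoscale} and the Riemann--Lebesgue lemma,
\[
\int\Phi^n(v^m)\,\bar\varphi_m\longrightarrow\delta\int a_n\bar\varphi .
\]
Taking the supremum over $\varphi$ gives the last assertion.
\end{proof}

\subsection{Averaging over the angle}
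By \eqref{block}, $e^{in\theta}a_n$ is a polynomial in $e^{2i\theta}$ with coefficients in $L^2$. Its constant term comes from the upper left entries alone:
\begin{equation}\label{herman}
\frac1{2\pi}\int_0^{2\pi}e^{in\theta}a_n\,\dd\theta=T_na,\qquad
T_n=e^{i\tau\Delta}\alpha_{n-1}\cdots e^{i\tau\Delta}\alpha_0 .
\end{equation}
In case (L) the modulus of $\alpha_j$ is constant, so $T_n$ is $e^{S_n(u)}$ times a unitary operator. In general we bound its norm from below through the growth of volumes, by an argument of Szeg\H{o} type.

\begin{lemma}\label{lem_volume}
The norm of $T_n$ on $L^2$ is at least $e^{S_n(u)}$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projector on the space $E_0$ spanned by the $e^{ip\cdot x}$ with $|p|_\infty\leq L$, and let $D=(2L+1)^d$ be its rank. We let $L\to\infty$ with $n$ fixed. For $\alpha\in L^\infty$, the Hilbert--Schmidt norm satisfies
\[
\Norm{[\Pi,\alpha]}{\rm HS}^2=\sum_{q\in\Z^d}|\hat\alpha_q|^2\,\#\big\{p:\text{exactly one of }|p|_\infty,\ |p+q|_\infty\text{ is}\leq L\big\}=o(D),
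\]
because each cardinality is at most $2D$, and is $o(D)$ for fixed $q$. As $\Pi$ commutes with $e^{i\tau\Delta}$, we get $\Norm{[\Pi,T_j]}{\rm HS}^2=o(D)$ for $j\leq n$.

The operator $T_j$ is invertible, with $\|T_j^{-1}\|\leq1$. Let $P_j$ be the orthogonal projector on $E_j=T_jE_0$, which has rank $D$. From $P_j=T_j\Pi T_j^{-1}P_j$ we deduce
\[
\Norm{P_j-\Pi}{\rm HS}^2=2\Norm{(1-\Pi)P_j}{\rm HS}^2\leq2\Norm{(1-\Pi)T_j\Pi}{\rm HS}^2=o(D).
\]
Since $P_j-\Pi$ has rank at most $2D$, its trace norm is $o(D)$. Therefore
\[
\tr\big(P_j\log|\alpha_j|\big)=\tr\big(\Pi\log|\alpha_j|\big)+o(D)=D\Lambda(u_j)+o(D).
\]
Let $(e_r)_{r\leq D}$ be an orthonormal basis of $E_j$ that diagonalizes $P_j|\alpha_j|^2P_j$. The singular values of $e^{i\tau\Delta}\alpha_j:E_j\to E_{j+1}$ are the numbers $\Norm{\alpha_je_r}{L^2}$. By Jensen's inequality,
\[
\sum_r\log\Norm{\alpha_je_r}{L^2}\geq\sum_r\int|e_r|^2\log|\alpha_j|=\tr\big(P_j\log|\alpha_j|\big).
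\]
Multiplying over $j$, the determinant of $T_n:E_0\to E_n$ has modulus at least $e^{DS_n(u)-o(D)}$. This modulus is at most $\|T_n\|^D$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop_instab}
Let $u$ be admissible, $n\geq0$ and $\delta>0$. There is a sequence $v^m\in H^s$ such that $v^m\to u$ in $L^2$, $\Norm{v^m-u}{H^s}\to\delta$, and
\[
\liminf_{m\to\infty}\Norm{\Phi^n(v^m)}{H^s}\geq\tfrac12\,\delta\,e^{S_n(u)} .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem_volume}, some trigonometric polynomial $a$ with $\Norm{a}{L^2}=1$ satisfies $\Norm{T_na}{L^2}\geq\frac12e^{S_n(u)}$. By \eqref{herman}, some $\theta$ satisfies $\Norm{a_n}{L^2}\geq\Norm{T_na}{L^2}$. We apply Lemma \ref{lem_block} with this $a$ and this $\theta$.
\end{proof}

\subsection{Construction of the orbits}
We now add one perturbation for each time $n$. Their sizes are governed by the weights
\[
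\eta_n(w)=\frac{\Lambda(w_n)}{(1+S_{n+1}(w))^2}=\frac{S_{n+1}(w)-S_n(w)}{(1+S_{n+1}(w))^2}.
\]
These are continuous and positive on $L^2\setminus\{0\}$, and $\sum_n\eta_n(w)\leq\int_0^\infty(1+S)^{-2}\dd S=1$.

\begin{proposition}\label{prop_orbit}
Let $u\neq0$ be admissible and $\delta>0$. There is a nonzero $v\in H^s$ such that $\Norm{v-u}{H^s}\leq4\delta$ and
\begin{equation}\label{lower}
\Norm{v_n}{H^s}\geq\tfrac14\,\delta\,\eta_n(v)\,e^{S_n(v)}\qquad\text{for all }n\geq0 .
\end{equation}
\end{proposition}

\begin{proof}
We construct admissible data $u^{(n)}$ and nested closed balls $B_n$ of $L^2$, centered at $u^{(n)}$, with radii in $(0,2^{-n}]$. We start with $u^{(0)}=u$ and a ball $B_0$ that does not contain $0$. Given $u^{(n)}$ and $B_n$, we put $\delta_n=\delta\eta_n(u^{(n)})$ and
\[
O_n=\Big\{w\in\operatorname{int}B_n:\ \Norm{w_n}{H^s}>\tfrac14\delta\eta_n(w)e^{S_n(w)},\ \ \eta_n(w)>\tfrac12\eta_n(u^{(n)})\Big\}.
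\]
This set is open in $L^2$, by lower semicontinuity of the $H^s$ norm. Proposition \ref{prop_instab}, applied to $u^{(n)}$, $n$ and $\delta_n$, shows that it contains a point $w$ with $\Norm{w-u^{(n)}}{H^s}<2\delta_n$. These conditions are open in $H^s$, so by Lemma \ref{lem_basic} we may take $w$ admissible. We set $u^{(n+1)}=w$ and choose $B_{n+1}\subset O_n$.

Let $v$ be the common point of the balls. It belongs to every $O_n$, which gives \eqref{lower} and $\delta_n<2\delta\eta_n(v)$. Hence $\sum_n\Norm{u^{(n+1)}-u^{(n)}}{H^s}\leq4\delta$, and $u^{(n)}$ converges to $v$ in $H^s$.
\end{proof}

\subsection{Growth rates}
By Lemma \ref{lem_basic}, the data $v$ given by Proposition \ref{prop_orbit} are dense in $H^s$. The two properties claimed to be generic in Theorems \ref{thm_power} and \ref{thm_log} define $G_\delta$ sets, since each $\Phi^n$ is continuous. It remains to deduce the stated rates from \eqref{lower}.

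In case (L), $\Lambda$ is a constant and $S_n=n\Lambda$, so \eqref{lower} is the estimate of Theorem \ref{thm_log}.

In case (P), we write $\rho=\Norm{v}{L^2}^2$, $N_n=\Norm{v_n}{H^s}\geq\sqrt\rho$, $\Lambda_n=\Lambda(v_n)$ and $S_n=S_n(v)$. Constants may depend on $v$, but not on $n$. The function $h(y)=\log(e+y)/(e+y)$ is decreasing on $[0,\infty)$, and
\[
\log\big(1+(\sigma\tau\lambda)^2y^{2\sigma}\big)\geq c\,y\,h(y)\qquad\text{for }y\geq\rho/2 .
\]
The set $\{|v_n|^2<\rho/2\}$ carries at most half of the mass. Hence, for every $Y>0$,
\begin{equation}\label{Lambda_low}
\Lambda_n\geq c\,h(Y)\Big(\frac\rho2-\int_{\{|v_n|^2>Y\}}|v_n|^2\Big).
\end{equation}
Taking $Y=\Norm{v_n}{L^\infty}^2$ and using \eqref{agmon}, we find
\begin{equation}\label{Lambda_N}
\Lambda_n\geq c\,h\big(CN_n^{d/s}\big)\geq c'N_n^{-d/s}.
\end{equation}
We also have $\Lambda_n\leq C(1+\rho)$, so that $S_{n+1}\leq S_n+C$. Inserting these two bounds in \eqref{lower} gives
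\begin{equation}\label{N_S}
N_n^{1+d/s}\geq c\,\frac{e^{S_n}}{(1+S_n)^2}\geq c'e^{S_n/2}.
\end{equation}

If $S_n\to\infty$, then $N_n\to\infty$ by \eqref{N_S}. Otherwise $\Lambda_n\to0$, and $N_n\to\infty$ by \eqref{Lambda_N}. This proves (i).

Suppose that $N_n\leq Cn^{s/d}$ for all $n\geq1$. The first inequality in \eqref{Lambda_N} gives $\Lambda_n\geq c(\log n)/n$, so $S_n\geq c(\log n)^2$ for $n$ large. Then $N_n$ grows faster than any power by \eqref{N_S}, a contradiction. This proves (ii).

Finally, suppose that $v_n$ is bounded in $L^q$ for some $q>2$. For a fixed large $Y$, the integral in \eqref{Lambda_low} is at most $\rho/4$ for all $n$. Thus $S_n\geq cn$, and \eqref{N_S} gives (iii). Theorem \ref{thm_power} is proved.

\section{Growth of Sobolev norms for the hyperbolic equation}

Let $Q(k)=k_1^2-\nu^2k_2^2$, so that \eqref{HNLS} reads $i\partial_tu=Q(D)u+\lambda|u|^2u$. The block will now couple the mode $k$ with the conjugate of the mode $p-k$, where $p\in\Z^2$ is fixed. The angle is replaced by the frequency $Q(k)+Q(p-k)$.

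\subsection{Resonant frequencies}
We first check that this frequency can be prescribed, while all other couplings oscillate rapidly.

\begin{lemma}\label{lem_arith}
There is a set $\mathcal A\subset(0,\infty)$ of full measure with the following property. For $\nu\in\mathcal A$, $p\in\Z^2$ and $\omega\in\R$, there is a sequence $k_m\in\Z^2$ such that $|k_m|\to\infty$,
\[
Q(k_m)+Q(p-k_m)\to\omega,\qquad|Q(k_m+q)-Q(k_m+q')|\to\infty\quad\text{for all }q\neq q'\in\Z^2 .
\]
\end{lemma}

\begin{proof}
We use Chebyshev's theorem \cite[Theorem 440]{HW}: if $\nu$ is irrational and $\gamma\in\R$, there are integers $k_1,k_2$, with $k_2>0$ arbitrarily large, such that $|\nu k_2-k_1-\gamma|<3/k_2$. Consequently, for fixed $p$, there are points $y\in\Z^2-p/2$ with $y_2>0$ arbitrarily large and $|\nu-y_1/y_2|\leq4/y_2^2$.

Let $J$ be a bounded open interval and $R>0$. Let $G$ be the set of $\nu'$ such that $y_2(y_1-\nu'y_2)\in J$ for some $y\in\Z^2-p/2$ with $y_2>R$. It is the union of the intervals $y_1/y_2-J/y_2^2$. By the previous paragraph, every irrational number is the center of arbitrarily small intervals in which $G$ occupies a proportion at least $c(J)>0$. By Lebesgue's density theorem, the complement of $G$ is a null set. We let $\mathcal A$ be the set of positive irrational numbers that belong to $G$ for all $p$, all integers $R$, and all $J$ with rational endpoints.

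For $\nu\in\mathcal A$ and $t\in\R$, we can then find $y=k_m-p/2$ with $y_2\to+\infty$ and $y_2(y_1-\nu y_2)\to t$. It follows that $Q(y)=(y_1-\nu y_2)(y_1+\nu y_2)\to2\nu t$. As $Q(k)+Q(p-k)=2Q(y)+Q(p)/2$, a suitable $t$ gives the first limit. For the second, we have $k_{m,1}=\nu k_{m,2}+O(1)$, so with $r=q-q'$,
\[
Q(k_m+q)-Q(k_m+q')=2\nu k_{m,2}\,(r_1-\nu r_2)+O(1).
\]
The factor $r_1-\nu r_2$ is nonzero because $\nu$ is irrational.
\end{proof}

\subsection{Reduction to a two by two block}
Let $\nu\in\mathcal A$. For an integer $M\geq1$, let $F_M\subset H^s$ be the set of data whose solution exists for all $t\geq0$ and satisfies $\Norm{u(t)}{H^s}\leq M(1+t)^{s/20}$. It is closed, by continuous dependence and the continuation criterion. By Baire's theorem, Theorem \ref{thm_hyp} follows if no $F_M$ has an interior point.

Suppose on the contrary that $F_M$ contains the ball of radius $2\delta$ around some $u(0)\neq0$. Let $u$ be the corresponding solution and $\rho=\Norm{u(0)}{L^2}^2$. For $p\in\Z^2$ we set
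\[
c(t)=c_p(t)=\int u(t,x)^2e^{-ip\cdot x}\,\dd x,\qquad|c_p(t)|\leq\rho .
\]
For $\theta\in\C$, we denote by $(a,b)(t,\theta)$ the solution of
\begin{equation}\label{dirac}
\dot a=-i\lambda c\,b,\qquad\dot b=i\theta b+i\lambda\bar c\,a,\qquad a(0)=1,\quad b(0)=0 .
\end{equation}

\begin{lemma}\label{lem_hblock}
For all $p\in\Z^2$, $T\geq0$ and $\theta\in\R$, we have $|a(T,\theta)|\leq2M\delta^{-1}(1+T)^{s/20}$.
\end{lemma}

\begin{proof}
Let $k=k_m$ be given by Lemma \ref{lem_arith} with $\omega=\theta-4\lambda\rho$. Then
\[
\theta_m:=Q(k)+Q(p-k)+4\lambda\rho\longrightarrow\theta .
\]
Let $\eps_m=\delta\langle k\rangle^{-s}$, and let $v^m$ be the solution with datum $u(0)+\eps_me^{ik\cdot x}$, which belongs to $F_M$. On $[0,T]$, both $u$ and $v^m$ are bounded in $H^s\subset L^\infty$. Gronwall's lemma gives $\Norm{v^m-u}{L^2}\leq C\eps_m$, and then $\Norm{v^m-u}{L^\infty}\to0$ by \eqref{agmon}. Hence $z^m=(v^m-u)/\eps_m$ satisfies
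\begin{equation}\label{lin}
i\partial_tz^m=Q(D)z^m+2\lambda|u|^2z^m+\lambda u^2\overline{z^m}+o(1)\quad\text{in }L^\infty(0,T;L^2).
\end{equation}
We write $(a_m,b_m)=(a,b)(\cdot,\theta_m)$ and $\Omega_m=Q(k)+2\lambda\rho$, and we compare $z^m$ with
\[
w^m=e^{-i\Omega_mt}a_m(t)\,e^{ik\cdot x}+e^{i\Omega_mt}\,\overline{b_m(t)}\,e^{i(p-k)\cdot x}.
\]
By \eqref{dirac}, $i\partial_tw^m=Q(D)w^m+2\lambda\rho\,w^m+\lambda c\,e^{ip\cdot x}\overline{w^m}$. Thus $w^m$ solves the linear equation in \eqref{lin} up to the error
\[
R_m=2\lambda\big(|u|^2-\rho\big)w^m+\lambda\big(u^2-c\,e^{ip\cdot x}\big)\overline{w^m}.
\]
We claim that $\int_0^te^{it'Q(D)}R_m(t')\,\dd t'\to0$ in $L^2$, uniformly for $t\leq T$. The functions $|u|^2$ and $u^2$ belong to $C([0,T];L^2)$, and $w^m$ is bounded in $L^\infty$. We may therefore truncate the Fourier series of the two brackets. What remains of $e^{itQ(D)}R_m$ is a finite sum over $q\neq0$ of the terms
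\[
e^{it(Q(k+q)-\Omega_m)}e^{i(k+q)\cdot x}\qquad\text{and}\qquad e^{it(Q(p-k+q)+\Omega_m)}e^{i(p-k+q)\cdot x},
\]
multiplied by continuous functions of $t$ that converge uniformly as $m\to\infty$. Up to bounded quantities, the two time frequencies are $Q(k+q)-Q(k)$ and $Q(k-p-q)-Q(k-p)$. Both diverge by Lemma \ref{lem_arith}, and the claim follows from the Riemann--Lebesgue lemma.

Since $z^m(0)=w^m(0)$, Duhamel's formula and Gronwall's lemma give $z^m-w^m\to0$ in $L^\infty(0,T;L^2)$. Looking at the Fourier coefficient of index $k$, we conclude that
\[
\delta|a(T,\theta)|=\lim_{m\to\infty}\langle k\rangle^s\big|\widehat{v^m}_k(T)-\hat u_k(T)\big|\leq2M(1+T)^{s/20}.\qedhere
\]
\end{proof}

\subsection{Complex frequency and conclusion}
From now on $T\geq2$, and constants are independent of $p$ and $T$. The function $\theta\mapsto a(T,\theta)$ is entire. It is bounded on $\{\operatorname{Im}\theta\geq0\}$, because there
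\[
\frac{\dd}{\dd t}\big(|a|^2+|b|^2\big)\leq2|\lambda|\rho\,\big(|a|^2+|b|^2\big).
\]
By the Phragm\'en--Lindel\"of principle, the bound of Lemma \ref{lem_hblock} extends to this half-plane. This step replaces the average \eqref{herman}.

We take $\theta=i\mu$ with $\mu=4|\lambda|\rho$. The quantity $W=|a|^2-|b|^2$ satisfies $\dot W=2\mu|b|^2$ and $W(0)=1$, so $a$ does not vanish. The ratio $r=b/a$ solves
\begin{equation}\label{riccati}
\dot r=-\mu r+i\lambda\bar c+i\lambda c\,r^2,\qquad r(0)=0 .
\end{equation}
When $|r|=\frac12$ we have $\frac{\dd}{\dd t}|r|\leq-\frac\mu2+\frac54|\lambda|\rho<0$, so $|r|\leq\frac12$ for all times. Moreover $\dot W\geq2\mu|r|^2W$, and hence
\begin{equation}\label{rL2}
\int_0^T|r|^2\,\dd t\leq\frac{\log W(T)}{2\mu}\leq\frac{\log|a(T,i\mu)|}{\mu}\leq C\log T .
\end{equation}
We multiply \eqref{riccati} by $c$, integrate, and integrate $c\dot r$ by parts. As $\operatorname{Re}(|c|^2+c^2r^2)\geq\frac34|c|^2$, we obtain from \eqref{rL2}
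\begin{equation}\label{cL2}
\frac34|\lambda|\int_0^T|c_p|^2\,\dd t\leq\frac\rho2+\int_0^T\big(|\dot c_p|+\mu\rho\big)|r|\,\dd t
\leq C\Big(1+\sup_{[0,T]}|\dot c_p|\Big)\sqrt{T\log T}.
\end{equation}

On $[0,T]$, interpolation with the conserved mass and \eqref{agmon} give
\[
\Norm{u}{H^1}+\Norm{u}{L^\infty}\leq CT^{1/20}.
\]
Using the equation in $\dot c_p=2\int u\,\partial_tu\,e^{-ip\cdot x}$, we find
\[
|\dot c_p|\leq C\langle p\rangle\Norm{u}{H^1}^2+C\rho\Norm{u}{L^\infty}^2\leq C\langle p\rangle T^{1/10}.
\]
We also have $\Norm{u^2}{H^1}\leq CT^{1/10}$ and $\Norm{u^2}{L^2}\geq\rho$. Hence, for $P=C_1T^{1/10}$ with $C_1$ large,
\[
\sum_{|p|\leq P}|c_p(t)|^2\geq\rho^2-P^{-2}\Norm{u^2}{H^1}^2\geq\frac{\rho^2}2\qquad\text{for }0\leq t\leq T .
\]
Summing \eqref{cL2} over $|p|\leq P$ yields
\[
\rho^2T\leq CP^3T^{1/10}\sqrt{T\log T}\leq C'T^{9/10}\sqrt{\log T},
\]
which is false for $T$ large. Thus $F_M$ has empty interior, and Theorem \ref{thm_hyp} is proved.

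\section{Consequences for numerical simulations}

We return to the map $\Phi$, with $\tau/\pi\notin\Q$.

\subsection{Small data}
Normal form results, such as the stability theorem of \cite{CF}, control perturbations of size $\eps$ up to times $\eps^{-N}$, for arbitrary $N$. For the map $\Phi$ and small data, the time of stability is at most a fixed power of $\eps$, whatever the regularity.

\begin{corollary}\label{cor_small}
In case {\rm(P)}, let $\kappa=\sigma\tau|\lambda|$. Let $M>0$ be so small that $\Norm{w}{H^s}\leq M$ implies $\kappa\Norm{w}{L^\infty}^{2\sigma}\leq1$. Let $u\in H^s\setminus\{0\}$ and $0<\delta<M$, and let $n$ be an integer with
\[
n>4\kappa^{-2}\Norm{u}{L^2}^{-4\sigma}\log(2M/\delta).
\]
Then there is $v$ such that $\Norm{v-u}{H^s}\leq2\delta$ and $\max_{j\leq n}\Norm{v_j}{H^s}>M$.
\end{corollary}

\begin{proof}
If $\Norm{u_j}{H^s}>M$ for some $j\leq n$, we take $v=u$. Otherwise, since $\log(1+y)\geq y/2$ on $[0,1]$,
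\[
\Lambda(u_j)\geq\frac{\kappa^2}4\int|u_j|^{4\sigma}\geq\frac{\kappa^2}4\Norm{u}{L^2}^{4\sigma}\qquad\text{for }j\leq n.
\]
Hence $\frac12\delta e^{S_n(u)}>M$, and Proposition \ref{prop_instab} gives $v$.
\end{proof}

For the cubic nonlinearity, taking $u=\delta=\eps$ and $M=4\eps$ gives data of norm at most $3\eps$ that leave the ball of radius $4\eps$ within $O(\tau^{-2}\eps^{-4})$ steps.

\subsection{Fully discrete scheme}
Let $I_K$ be the trigonometric interpolation on the uniform grid with $K^d$ points. The split-step Fourier method is the map $\Phi_K=e^{i\tau\Delta}I_K\Nc$.

\begin{corollary}\label{cor_discrete}
In case {\rm(P)}, or in case {\rm(L)} with $d=1$, there is a dense set of $v\in H^s$ such that
\[
\lim_{n\to\infty}\ \lim_{K\to\infty}\Norm{\Phi_K^n(I_Kv)}{H^s}=\infty .
\]
\end{corollary}

\begin{proof}
For $s>d/2$, the operators $I_K$ are uniformly bounded on $H^s$ and converge strongly to the identity, by the usual aliasing estimate. As $\Nc$ is continuous on $H^s$, an induction on $n$ gives $\Phi_K^n(I_Kv)\to\Phi^n(v)$ in $H^s$. We conclude with Theorems \ref{thm_power} and \ref{thm_log}.
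\end{proof}

At a fixed step $\tau\notin\pi\Q$, there is therefore no Sobolev bound that is uniform both in time and in the grid. The instability can nevertheless be slow. The undamped simulations of \cite{CF} use an analytic datum, $\lambda=1/2$, $\tau=10^{-2}$ and $10^4$ steps. For these values the factor $(1+\tau^2\lambda^2)^{n/2}$ in Theorem \ref{thm_log} is only about $1.13$, so our results do not conflict with the stable behavior reported there.

\end{document}
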